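\documentclass[12pt]{amsart}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bmax}{\beta_{\max}}

\begin{document}

\title{A short proof of the general bridge theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite, connected, locally finite graph with a graph height function. Lindorfer's general bridge theorem identifies the connective constant of $X$ with the larger of the growth rates of increasing and of decreasing bridges. We give a short, self-contained proof. Cut a self-avoiding walk of length $n$ into as few weak bridges as possible. Minimality forces the number of pieces to be $O(\sqrt n)$, and the theorem follows by counting the pieces one after another. The argument treats transitive and quasi-transitive graphs together and needs no half-space walks, unfolding, partition asymptotics or generating functions.
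\end{abstract}

\maketitle

\section{Introduction and results}

A walk on a graph is \emph{self-avoiding} (a SAW) if its vertices are distinct. On an infinite, connected, locally finite, quasi-transitive graph $X$, the number of $n$-step SAWs from a fixed vertex has an exponential growth rate $\mu(X)$, the \emph{connective constant}. This goes back to {\sc Hammersley} \cite{H}; for background see {\sc Madras and Slade} \cite{MS}.

Suppose that the vertices carry integer heights, given by a \emph{graph height function} $h$ (Definition \ref{def:ghf}). A \emph{bridge} is a SAW which starts at its unique lowest vertex and ends at one of its highest vertices. The growth rate of the number of bridges is the \emph{bridge constant} $\beta(X,h)$. {\sc Hammersley and Welsh} \cite{HW} proved that $\mu=\beta$ on $\mathbb Z^d$, and {\sc Grimmett and Li} \cite{GL} extended this to unimodular graph height functions. The general result is due to {\sc Lindorfer} \cite[Theorem 3.2]{L}: for every graph height function,
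\[
\mu(X)=\max\{\beta(X,h),\beta(X,-h)\}.
\]
{\sc Grimmett} \cite{G} recently revisited this theorem in his work on pattern theorems.

The proofs in \cite{HW,GL,L} split a SAW into two half-space walks, reading one of them backwards. Each half-space walk is then decomposed recursively, the pieces are reassembled into long bridges, and the multiplicity of this map is bounded through integer partitions. In \cite{GL,L} the quasi-transitive case needs a second, more involved reassembly. Generating functions can replace the reassembly, as in \cite[Section 3.1]{MS}, in {\sc Duminil-Copin and Smirnov} \cite{DS} and in {\sc Hutchcroft} \cite{Hu1}. A tilted version for transitive non-unimodular graphs, with heights given by the modular function, appears in \cite{Hu2}. These arguments still rest on the decomposition through half-space walks.

The goal of this paper is to prove Lindorfer's theorem, stated below as Theorem \ref{thm:main}, without these steps. We cut the walk into the \emph{smallest possible number} of weak bridges, that is, of pieces whose heights stay between those of their endpoints. Since no two or three consecutive pieces can be merged, there are only $O(\sqrt n)$ pieces. There are subexponentially many ways to place so few cuts, and the theorem follows. The only result used without proof is Fekete's lemma.

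Several ingredients have earlier sources. That a SAW splits into bridges whose spans first increase and then decrease is the idea of \cite{HW}, and it is stated in this form for the honeycomb lattice in \cite{DS}. Our rule for merging three pieces is known in fatigue analysis as the four-point rule of rainflow counting \cite{LBK}. The preliminary Lemma \ref{lem:weak} is essentially due to Grimmett and Li. Our contribution is to obtain the decomposition from minimality alone and to conclude directly from the number of pieces.

In Section \ref{sec:tree} we look at the regular tree. It shows that the maximum is needed, and also that reading part of a walk backwards can give a wrong count in the non-unimodular case.

\section{Terminology and preliminaries}

Throughout, $X$ is an infinite, connected, locally finite simple graph, which we identify with its vertex set. Adjacency is written $u\sim v$. A walk $\pi=(v_0,\dots,v_n)$ has length $\abs{\pi}=n$, and length $0$ is allowed.

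\begin{definition}[\cite{GL}]\label{def:ghf}
A \emph{graph height function} on $X$ consists of a map $h\colon X\to\mathbb Z$ and a group $\Gamma$ of automorphisms of $X$ such that
\begin{enumerate}
\item[(i)] $\Gamma$ has finitely many orbits on $X$;
\item[(ii)] $h(\gamma v)-h(\gamma u)=h(v)-h(u)$ whenever $\gamma\in\Gamma$ and $u,v\in X$;
\item[(iii)] every vertex has a strictly higher and a strictly lower neighbour.
\end{enumerate}
\end{definition}

Fix such a pair $(h,\Gamma)$. Then $(-h,\Gamma)$ is a graph height function too, and
\[
d=\max\{\abs{h(u)-h(v)} : u\sim v\}
\]
is finite and at least $1$. An \emph{up-step} is a step to a strictly higher neighbour, and a \emph{down-step} is a step to a strictly lower one.

A SAW $(v_0,\dots,v_n)$ is a \emph{bridge} if $h(v_0)<h(v_i)\le h(v_n)$ for $1\le i\le n$, and a \emph{reversed bridge} if it is a bridge for $-h$. Let $c_{n,v}$, $b_{n,v}$ and $\bar b_{n,v}$ count the SAWs, bridges and reversed bridges of length $n$ starting at $v$. These numbers are positive and depend only on $n$ and the orbit of $v$. Put
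\[
c_n=\max_v c_{n,v},\qquad b_n=\min_v b_{n,v},\qquad \bar b_n=\min_v\bar b_{n,v}.
\]
Cutting a SAW gives two SAWs, and concatenating two bridges gives a bridge. Hence $c_{m+n}\le c_mc_n$ and $b_{m+n}\ge b_mb_n$, and likewise for $\bar b_n$. By Fekete's lemma the limits
\[
\mu=\lim_{n\to\infty}c_n^{1/n},\qquad
\beta=\lim_{n\to\infty}b_n^{1/n},\qquad
\bar\beta=\lim_{n\to\infty}\bar b_n^{1/n}
\]
exist, with $b_n\le\beta^n$ and $\bar b_n\le\bar\beta^n$. We write $\bmax=\max\{\beta,\bar\beta\}$. Clearly $1\le\bmax\le\mu$.

A SAW $(v_0,\dots,v_n)$ is a \emph{weak bridge} if every $h(v_i)$ lies in the closed interval with endpoints $h(v_0)$ and $h(v_n)$. Its \emph{span} is $\abs{h(v_n)-h(v_0)}$. It is \emph{increasing} if $h(v_0)\le h(v_n)$ and \emph{decreasing} if $h(v_0)\ge h(v_n)$, so a weak bridge of span $0$ is both.

Prepending one up-step turns an increasing weak bridge into a bridge. The next lemma is therefore a restatement of \cite[Proposition 4.2]{GL}, and for transitive $\Gamma$ it is immediate with $r=1$. For completeness we include a proof, following \cite[Propositions 3.2 and 4.2]{GL}.

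\begin{lemma}\label{lem:weak}
There is an integer $r\ge 0$ such that, for all $v\in X$ and $n\ge0$, at most $\beta^{n+r}$ increasing and at most $\bar\beta^{n+r}$ decreasing weak bridges of length $n$ start at $v$.
\end{lemma}

\begin{proof}
By (i) and connectedness there is an integer $D$ such that every vertex is within distance $D$ of every orbit. Put $R=dD+1$ and $r=2R+D$, and choose $u$ with $b_{n+r,u}=b_{n+r}$.

Take $R$ up-steps from $u$ to a vertex $u'$, and $R$ down-steps from $v$ to a vertex $v'$. Choose $\gamma\in\Gamma$ with $\gamma v'$ within distance $D$ of $u'$. Now walk from $u$ up to $u'$, then in at most $D$ steps to $\gamma v'$, and then by $R$ up-steps to $\gamma v$. Heights along the middle part vary by at most $dD<R$, so all inner vertices of this walk have heights strictly between $h(u)$ and $h(\gamma v)$. Erasing loops leaves a SAW $\nu$ from $u$ to $\gamma v$ with the same property and with $\abs{\nu}\le r$.

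Let $\pi$ be an increasing weak bridge of length $n$ from $v$. Follow $\nu$, then $\gamma\pi$, and then take $r-\abs{\nu}$ up-steps. The result is a bridge of length $n+r$ from $u$, and it determines $\pi$. So there are at most $b_{n+r}\le\beta^{n+r}$ choices of $\pi$. For decreasing weak bridges, replace $h$ by $-h$.
\end{proof}

In particular $b_n\le b_{n,v}\le\beta^{n+r}$. Thus $b_{n,v}^{1/n}\to\beta$, and likewise $\bar b_{n,v}^{1/n}\to\bar\beta$, for every vertex $v$.

\section{The bridge theorem}\label{sec:main}

\begin{theorem}[General bridge theorem, \cite{L}]\label{thm:main}
For every graph height function $(h,\Gamma)$ on $X$,
\[
\mu=\max\{\beta,\bar\beta\}.
\]
\end{theorem}

Every single step is a weak bridge, so every SAW can be cut into consecutive weak bridges. The proof rests on the following property of the most economical way of doing so.

\begin{lemma}\label{lem:cut}
Cut a SAW of length $n\ge1$ into weak bridges $\pi_1,\dots,\pi_k$, with $k$ as small as possible. Then their spans $a_1,\dots,a_k$ satisfy
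\begin{equation}\label{eq:unimodal}
a_1<\dots<a_l\quad\text{and}\quad a_{l+1}>\dots>a_k
\end{equation}
for some $l\le k$, and $k\le2\sqrt{dn}$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Two consecutive pieces which are both increasing, or both decreasing, would form a single weak bridge. By minimality the directions therefore alternate, and no span is $0$.

Suppose that $a_{j-1}\ge a_j\le a_{j+1}$ for some $1<j<k$. By symmetry let $\pi_{j-1}$ be increasing. The heights $y_0,y_1,y_2,y_3$ of the successive endpoints of $\pi_{j-1},\pi_j,\pi_{j+1}$ then satisfy $y_0\le y_2\le y_1\le y_3$, as in Figure \ref{fig:merge}. All three pieces stay in $[y_0,y_3]$, so together they form a single weak bridge. This contradicts minimality.

Hence $a_{j-1}\ge a_j$ implies $a_j>a_{j+1}$: once the spans stop increasing, they strictly decrease. This is \eqref{eq:unimodal}. Each of the two runs consists of distinct positive integers, and $a_j\le d\abs{\pi_j}$, so
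\[
dn\ \ge\ a_1+\dots+a_k\ \ge\ \frac{l^2}{2}+\frac{(k-l)^2}{2}\ \ge\ \frac{k^2}{4}.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \y in {0,1.4,3,4}{\draw[dotted] (0,\y)--(9.5,\y);}
\draw[->] (0,0)--(0,4.9) node[right] {$h$};
\node[left] at (0,0) {$y_0$};
\node[left] at (0,1.4) {$y_2$};
\node[left] at (0,3) {$y_1$};
\node[left] at (0,4) {$y_3$};
\draw[thick] (0.7,0)--(1.6,2.1)--(2.2,0.8)--(3.3,3)--(4.1,1.9)--(4.6,2.6)
  --(5.5,1.4)--(6.6,3.5)--(7.3,2.2)--(8.6,4);
\fill (0.7,0) circle (3pt);
\fill (3.3,3) circle (3pt);
\fill (5.5,1.4) circle (3pt);
\fill (8.6,4) circle (3pt);
\node at (2,-0.5) {$\pi_{j-1}$};
\node at (4.4,-0.5) {$\pi_j$};
\node at (7,-0.5) {$\pi_{j+1}$};
\end{tikzpicture}
\caption{Three alternating pieces merge if the middle span is smallest.}
\label{fig:merge}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge1$ and $k=\lfloor2\sqrt{dn}\rfloor$. By Lemma \ref{lem:cut}, every SAW of length $n$ is a concatenation of exactly $k$ weak bridges, if we allow pieces of length $0$. There are at most $(n+1)^k$ choices for their lengths $n_1,\dots,n_k$, which sum to $n$. Fix these lengths and the starting vertex, and choose the pieces in order. Wherever the $j$-th piece starts, Lemma \ref{lem:weak} leaves at most $2\bmax^{n_j+r}$ choices for it. Therefore
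\begin{equation}\label{eq:count}
c_n\le\bigl(2(n+1)\bmax^{r}\bigr)^{2\sqrt{dn}}\,\bmax^{n}.
\end{equation}
Taking $n$-th roots and letting $n\to\infty$ gives $\mu\le\bmax$. The opposite inequality holds because bridges and reversed bridges are SAWs.
\end{proof}

Since $\max\{b_n,\bar b_n\}\le c_{n,v}\le c_n$, we also obtain $c_{n,v}^{1/n}\to\bmax$ for every $v$. So the theorem holds equally when all three constants are defined by counting from a fixed vertex.

\begin{remark}
The theorem does not need it, but the same two lemmas also give the bound $c_n\le e^{C\sqrt n}\bmax^n$ of \cite[Lemma 3.8]{L}. One replaces the count above by the generating function calculation of \cite{MS,DS,Hu1}. For $0<x<1/\bmax$, let $W_a$ be the maximum over $v$ of $\sum_\pi x^{\abs{\pi}}$, where $\pi$ runs through the weak bridges of span $a$ from $v$. If $\Gamma$ has $M$ orbits, Lemma \ref{lem:weak} yields
\[
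\sum_{a\ge0}W_a\le\frac{2M\bmax^r}{1-\bmax x}.
\]
The SAWs from a given vertex whose pieces have spans $a_1,\dots,a_k$ have total weight at most $W_{a_1}\cdots W_{a_k}$. Each run in \eqref{eq:unimodal} is determined by its set of terms, so
\[
c_nx^n\le\prod_{a\ge0}(1+W_a)^2\le\exp\Bigl(\frac{4M\bmax^r}{1-\bmax x}\Bigr).
\]
For $n\ge1$ take $x=e^{-1/\sqrt n}/\bmax$. Then $(1-\bmax x)^{-1}\le1+\sqrt n$, and the bound follows with $C=1+8M\bmax^r$.
\end{remark}

\section{Bridges in the regular tree}\label{sec:tree}

The following example is taken from \cite[Remark 4.4]{GL}. Let $X$ be the $3$-regular tree and let $\Gamma$ be the group of automorphisms fixing a given end. Let $h$ increase by $1$ with each step towards that end. Then $\Gamma$ is transitive, and every vertex has one higher and two lower neighbours. A SAW consists of some up-steps followed by some down-steps. For $n\ge1$ this gives
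\[
b_n=1,\qquad \bar b_n=2^n,\qquad c_n=3\cdot2^{n-1}.
\]
Thus $\beta=1$ and $\bar\beta=\mu=2$, so the maximum in Theorem \ref{thm:main} cannot be dropped.

The tree also shows why we count every piece in the direction in which it is traversed. Let $h_n$ be the number of $n$-step half-space walks from a fixed vertex, that is, of SAWs which stay strictly above their starting point. The classical argument cuts a SAW at a lowest vertex and reads the first part backwards, in order to obtain
\begin{equation}\label{eq:classical}
c_n\le\sum_{l=0}^n h_{n-l}\,h_{l+1}.
\end{equation}
On the tree, a half-space walk of length $n\ge1$ has $j<n/2$ down-steps, whence
\[
h_n=1+\sum_{1\le j<n/2}2^{j-1}\le2^{n/2}.
\]
The right-hand side of \eqref{eq:classical} is thus at most $(n+1)2^{(n+1)/2}$, and \eqref{eq:classical} fails for large $n$. The reason is that the $2^n$ descending walks from a vertex, read backwards, are all translates of the same ascending walk.

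Inequality \eqref{eq:classical} is used without a unimodularity assumption in the proof of Lemma 3.5 in the arXiv version of \cite{L}, so that step needs repair. We have not compared the journal version. The proof in Section \ref{sec:main} does not use this step and establishes the theorem as stated there.

\end{document}
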